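# How distinguishable are scrambled quantum states under noise?

Claude

*Autonomous unpublished manuscript*

## Abstract

The average trace distance $D$ between two noisy states drawn from a 2-design measures how well scrambling protects information. Liu, Qin, Xu, Ma and Liu bounded $D$ by channel entropies and proposed three phases. Here we determine its asymptotics for arbitrary finite-dimensional noise. For every channel and every state 2-design, $1-D$ lies within universal constant factors of an explicit function of the Choi state. For independent noise on $n$ sites, this gives the exact rate at which $D$ approaches one below threshold. We also find the exact rate at which $D$ vanishes above threshold, for Haar-random states under every channel and for all 2-designs in an explicit regime. This rate involves both the Choi state and its partial transpose, and it can strictly exceed the best known general decoupling exponent. The two phases meet in a window of width $n^{-1/2}$, where all 2-designs follow the same Gaussian profile.

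## I. Introduction

A quantum codebook is useful only if its states can still be told apart after noise has acted. Scrambling hides information from local errors, and state 2-designs are its simplest model. A basic question is therefore how the average distance $D_n$ between two states of an $n$-site 2-design behaves under a product channel $\mathcal N^{\otimes n}$.

Liu *et al.* [1] studied this question using the conditional entropy $H$ and the conditional collision entropy $H_2$ of the Choi state. For ensembles generated by unitary 2-designs, they showed that $D_n\to1$ when $H<0$ and that $D_n$ decays exponentially when $H_2>0$. They described the region in between as a phase of algebraic decay, and asked whether it is really distinct.

It is not. The Rényi decoupling theorem of Cheng, Dupuis and Gao [2] already implies exponential decay whenever $H>0$, and we claim no credit for this. What remains is to find the true rates on both sides and the shape of the transition.

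Sharp answers have recently appeared for related tasks. Cheng, Gao, Li and Qiu [3] proved that the exponents of [2] are exact when a Haar-random unitary is followed by a *partial trace*. Regula and Cheng [4] obtained exact exponents and constant-factor bounds for *hashing a classical register*. Both works measure the distance to the average state, which does not determine $1-D_n$. Their reliability converses also use randomness beyond second moments. Second-order results are known for partial traces and hashing [5,6]. For general channels there are achievability bounds [2,7–9], and for Haar-random codes under local errors there is a spectral ansatz [10]. To our knowledge, matching converses for a general channel were not available.

We prove four results, none of which assumes unital or Pauli noise.

1. The quantity $1-D$ is fixed by the channel up to universal constant factors, whatever the 2-design (Theorem 1).
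2. For $H<0$, the exact exponent of $1-D_n$ is the same for all 2-designs (Theorem 2).
3. For $H>0$, the exact Haar exponent of $D_n$ has a single-letter formula for every channel. All 2-designs share it under an explicit condition (Theorem 3). The formula shows that the tightness found in [3] does not extend to general channels.
4. Near $H=0$, all 2-designs follow one Gaussian scaling function (Theorem 4).

## II. Preliminaries and ensemble distinguishability

All spaces are finite dimensional and logarithms are natural. A channel $\mathcal N$ with input dimension $d$ and output $B$ has Choi state
$$\tau=\frac1d\sum_{i,j}|i\rangle\langle j|_R\otimes\mathcal N(|i\rangle\langle j|).$$
For an operator $Y$ on $RB$, write $Y_B=\operatorname{tr}_RY$, and let $Y^\Gamma$ be its transpose on $R$. We restrict $B$ to the support of $\tau_B$ and omit identity factors. Spectral projectors are written $\{Y>t\}$, and $S$ is the von Neumann entropy.

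A pure-state ensemble is a *state 2-design* if $\mathbb E\,\psi^{\otimes2}=(I+\mathbb F)/(d(d+1))$, where $\mathbb F$ is the swap. It need not come from a unitary design.

**Definition 1** (Ensemble distinguishability [1]). For independent samples $\psi_1,\psi_2$,
$$D=\mathbb E\,\tfrac12\|\mathcal N(\psi_1)-\mathcal N(\psi_2)\|_1 .$$

Thus $(1-D)/2$ is the average error of the optimal test between the two outputs. We write $D_n$ when the channel is $\mathcal N^{\otimes n}$ and the ensemble is a 2-design on all $n$ sites.

Let $\tau=\sum_e\mu_e|e\rangle\langle e|$ with $\mu_e>0$, and let $\tau_B=\sum_b\lambda_bP_b$ with distinct $\lambda_b$. Following Nussbaum and Szkoła [11], define the random variable
$$\xi=\ln(\lambda_b/\mu_e)\quad\text{with probability}\quad\mu_e\langle e|P_b|e\rangle .$$
Its mean is $H=S(\tau)-S(\tau_B)$. Let $V$ be its variance and $m_3=\mathbb E|\xi-H|^3$.

The exponents are built from two functions:
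$$E_0(s)=-\ln\operatorname{tr}\Big[\big((\tau^{1/(1+s)})_B\big)^{1+s}\Big],\qquad s\ge0,$$
$$K_Y(s)=-\ln\min_{\sigma}\big\|\sigma^{-s/2}Y\sigma^{-s/2}\big\|_{1/(1-s)},\qquad 0<s<1 .$$
Here $Y\in\{\tau,\tau^\Gamma\}$ and $\sigma$ ranges over full-rank states on $B$.

The ratio $-E_0(s)/s$ is the optimized Petz conditional entropy of order $1/(1+s)$. The ratio $K_\tau(s)/s$ is the optimized sandwiched conditional entropy of order $1/(1-s)$. Both tend to $H$ as $s\to0$ [12]. The operator $\tau^\Gamma$ need not be positive, and Lemma 3 shows that both functions $K_Y$ are continuously differentiable.

## III. Average pairwise distance under noise

We begin with a single use of an arbitrary channel. Split the average output according to the size of the Choi eigenvalues:
$$T_k=\big(\tau\,\{2^{-k-1}<\tau\le2^{-k}\}\big)_B,\qquad 
\mathcal R(\mathcal N)=\sum_{k\ge0}\operatorname{tr}\big[T_k\min(1,2^kT_k)\big].$$
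The minimum is applied to eigenvalues. The operator $2^kT_k$ measures how densely errors of probability about $2^{-k}$ fill the output space. In this sense $\mathcal R$ is an analogue of the random-coding union bound [13].

**Theorem 1.** *For every channel and every state 2-design,*
$$\frac1{30}\,\mathcal R(\mathcal N)\le1-D\le104\,\mathcal R(\mathcal N).$$

The proof is in Appendix B. The constants do not depend on any dimension. Hence replacing a 2-design by Haar-random states changes the discrimination error by at most a constant factor. Evaluating $\mathcal R$ on product channels gives the exponent of the resilient phase.

**Theorem 2.** *Let $H<0$ and $E_{\rm res}=\max_{0\le s\le1}E_0(s)$. Then $E_{\rm res}>0$, and every sequence of state 2-designs satisfies*
$$1-D_n\le104\,e^{-nE_{\rm res}},\qquad \lim_{n\to\infty}-\frac1n\ln(1-D_n)=E_{\rm res}.$$

The non-smooth bound of [1] has exponent $E_0(1)/4$ and requires a unitary design. The function $E_0$ is known from achievability bounds for quantum codes [7,8]. The new content of Theorem 2 is the matching converse and the extension to all state designs. Its classical counterpart is Gallager's theorem on the average random code [14].

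In the collapsed phase a second operator enters.

**Theorem 3.** *Let $\mathcal N$ be a non-constant channel with $H>0$, and set*
$$E_{\rm col}=\sup_{0<s\le1/2}\max\{K_\tau(s),K_{\tau^\Gamma}(s)\}>0 .$$
*Every state 2-design satisfies $D_n\le2e^{-nE_{\rm col}}$. Moreover,*
$$\lim_{n\to\infty}-\frac1n\ln D_n=E_{\rm col}$$
*holds in each of the following cases:*

*(a) the states are Haar random;*

*(b) the ensembles are arbitrary state 2-designs, and $K_Y'(1/2)<0$ for $Y=\tau$ or $Y=\tau^\Gamma$.*

The proof is in Appendix C. The exponent of [2] is $\sup_{s\le1/2}K_\tau(s)$. The partial transpose appears because complex conjugation preserves the 2-design property.

The extra term is necessary. Consider the channel that maps a qubit with Bloch vector $\vec r$ to $\frac15(I-\frac13\vec r\cdot\vec J)$, where $\vec J$ are the spin-2 matrices. By addition of angular momenta:

- $\tau$ has eigenvalue $1/6$ six times and $0$ four times;
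- $\tau^\Gamma$ has eigenvalue $1/30$ six times and $1/5$ four times.

Covariance and Lemma 3 give the minimizer $\sigma=I/5$. Thus $K_\tau(s)=s\ln(6/5)$ and $K_{\tau^\Gamma}(1/2)=K_\tau(1/2)$, while
$$K_{\tau^\Gamma}'(1/2)=\tfrac{24}{25}\ln\tfrac{25}6+\tfrac1{25}\ln150-\ln5\approx-0.039 .$$
For this channel, every 2-design therefore collapses at a strictly larger rate than the bound of [2] gives.

The last theorem describes the transition. Let $\Phi$ be the standard normal distribution function.

**Theorem 4.** *If $V>0$, then for every $n$ and every state 2-design,*
$$\Big|D_n-\Phi\Big(-H\sqrt{n/V}\Big)\Big|\le\frac1{\sqrt n}\Big(2+\frac{\dim B\,\ln(n+1)}{\sqrt{2\pi V}}+\frac{m_3}{V^{3/2}}\Big),$$
*where $H,V,m_3$ and $B$ refer to a single site.*

The proof is in Appendix D. In particular, $D_n\to1/2$ at $H=0$, a point that [1] placed in the algebraically decaying phase. The lower bound uses only $\mathbb E\psi=I/d$. So 2-designs are, up to $o(1)$, the least distinguishable pure-state ensembles with that average.

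**Example: depolarizing noise.** Let $\mathcal N(\rho)=(1-p)\rho+pI/2$, with Pauli probabilities $(p_i)=(1-\frac{3p}4,\frac p4,\frac p4,\frac p4)$. Then
$$E_0(s)=s\ln2-(1+s)\ln\sum_ip_i^{1/(1+s)},$$
and $K_\tau(s)$ is the same expression evaluated at $-s$. The eigenvalues of $\tau^\Gamma$ are $\frac12-p_i$, and the three largest in modulus are equal. Lemma 3 then gives $K'_{\tau^\Gamma}\ge\ln\frac32$. Since $K_{\tau^\Gamma}(1/2)=K_\tau(1/2)$, the transpose adds nothing here.

Let $z\approx0.2790$ be the number in $(0,1)$ for which $(1,z^2,z^2,z^2)/(1+3z^2)$ has entropy $\ln2$. Define
$$p_{\rm c}=\frac{4z^2}{1+3z^2}\approx0.2524,\qquad p_{\rm u}=\frac{4z}{1+3z}\approx0.6075 .$$
The condition $K_\tau'(1/2)<0$ is equivalent to $p<p_{\rm u}$. With $w=\sqrt{p_{\rm c}(4/3-p_{\rm c})}\approx0.522$, the theorems give the following.

| Noise rate | $D_n$ | Ensembles |
|---|---|---|
| $p<p_{\rm c}$ | $1-e^{-nE_{\rm res}+o(n)}$ | all 2-designs |
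| $p=p_{\rm c}+x/\sqrt n$ | $\Phi(-x/w)+o(1)$ | all 2-designs |
| $p_{\rm c}<p<p_{\rm u}$ | $e^{-nE_{\rm col}+o(n)}$ | all 2-designs |
| $p_{\rm u}\le p<1$ | $\big(\frac{1+3(1-p)^2}2\big)^{n/2}e^{o(n)}$ | Haar |

The third row contains the whole interval $0.2524<p<0.4227$ called intermediate in [1]. The last row cannot be extended to all designs: for $1-z<p<1$, random stabilizer states collapse at a strictly larger rate (Appendix C.4). Some condition is thus needed in Theorem 3(b). A similar separation for hash families appears in [3].

## IV. Applications

### A. Decoding error in data hiding

The data-hiding scheme discussed in [1] encodes a bit in two random stabilizer states. By Theorem 2, its optimal global decoding error, averaged over the pair, is $e^{-nE_{\rm res}+o(n)}$. Reaching a small error $\delta$ takes $(1+o(1))\ln(1/\delta)/E_{\rm res}$ qubits. By Theorem 1, drawing the pair independently from a higher design improves the error by at most a constant factor.

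### B. Large codebooks for fingerprinting

**Corollary 1.** *There is a universal $c>0$ with the following property. For any channel with input dimension $d$ and any $\epsilon\ge416\,\mathcal R(\mathcal N)$, there are $\lfloor\frac12e^{cd\epsilon}\rfloor$ pure states whose outputs have pairwise trace distance at least $1-\epsilon$.*

*Proof.* The function $h=(1-\frac12\|\mathcal N(\psi_1)-\mathcal N(\psi_2)\|_1)^{1/2}$ equals
$$\min_{0\le\Lambda\le I}\big(\langle\psi_1|\mathcal N^\dagger(I-\Lambda)|\psi_1\rangle+\langle\psi_2|\mathcal N^\dagger(\Lambda)|\psi_2\rangle\big)^{1/2},$$
so it is 1-Lipschitz in each vector. Theorem 1 gives $\mathbb Eh\le\sqrt\epsilon/2$ for Haar-random states. Lévy's lemma [15], applied to each argument, gives $\Pr[h>\sqrt\epsilon]\le4e^{-2cd\epsilon}$ for a universal $c$. A union bound over pairs finishes the proof. ∎

The corresponding bound in [1] has $\epsilon^2$ in the exponent in place of $\epsilon$. On $n$ qubits we may take $\epsilon=e^{-nr}$ for any $0<r<E_{\rm res}$. The codebook is then doubly exponentially large, and every pair has exponentially small error.

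## V. Conclusion and Outlook

Noisy 2-designs have one distinguishability transition. The exponent below it and the profile across it depend only on the channel. Above it, Haar-random states have the slowest decay among 2-designs, at a rate determined by the Choi state and its partial transpose.

Three questions remain. First, outside Theorem 3(b) we do not know the full range of exponents that 2-designs can attain. Second, Theorem 4 does not cover critical channels with $V=0$. Third, all our results assume exact designs, and it would be useful to extend them to shallow circuits.

## Appendix A: Preliminaries

### 1. Moments of a state 2-design

For a sample $\psi$, define
$$L=\sqrt d\,\langle\bar\psi|\otimes I_B:RB\to B,\qquad \Delta(Y)=LYL^\dagger-Y_B .$$
Then $\mathcal N(\psi)=L\tau L^\dagger$, and $\Delta(aYb)=a\Delta(Y)b$ for operators $a,b$ on $B$. Independent copies of $L$ are denoted $L_1,L_2$. For a vector $u$, put $u_B=(|u\rangle\langle u|)_B$. For a random matrix $X$, put $\|X\|_{L_r}=(\mathbb E\|X\|_r^r)^{1/r}$.

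**Lemma 1.** *Every state 2-design satisfies*
$$\mathbb E\,L^\dagger L=I,\qquad\mathbb E\,LYL^\dagger=Y_B,\tag{A1}$$
$$\mathbb E\,\Delta(Y)\Delta(Y')=\frac{d\,(YY')_B-Y_BY'_B}{d+1},\tag{A2}$$
$$\mathbb E\,|\langle u|(L_i^\dagger L_j-\delta_{ij}I)|v\rangle|^2\le\operatorname{tr}(u_Bv_B),\tag{A3}$$
$$\tfrac12\,\mathbb E\|\Delta(\tau)\|_1\le D\le\mathbb E\|\Delta(\tau)\|_1 .\tag{A4}$$

*Proof.* Equation (A1) follows from $\mathbb E\psi=I/d$. The design property gives
$$\mathbb E\,LYL^\dagger LY'L^\dagger=\tfrac d{d+1}\big((YY')_B+Y_BY'_B\big)$$
for product operators, and hence for all operators. This proves (A2).

For (A3) with $i=j$, take $Y=|u\rangle\langle u|$ and $Y'=|v\rangle\langle v|$, take the trace, and subtract the squared mean $|\langle u|v\rangle|^2$. For $i\ne j$, independence gives equality. Finally, (A4) follows from Jensen's inequality and the triangle inequality. ∎

In particular, $\|\Delta(Y)\|_{L_2}\le\|Y\|_2$ for all $Y$, and $\mathbb E\Delta(Y)^2\le(Y^2)_B$ for Hermitian $Y$.

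### 2. Standard inequalities

**Uhlmann and Fuchs–Caves [16].** Let $X$ be a matrix and $\Sigma>0$ an operator on its domain. After enlarging the target space of $X$,
$$\min_{Y^\dagger Y=\Sigma}\|X-Y\|_2^2=\sup_{\{|x\rangle\}}\sum_x\Big(\big\|X|x\rangle\big\|-\sqrt{\langle x|\Sigma|x\rangle}\Big)^2,\tag{A5}$$
where the supremum is over orthonormal bases. Both sides are the squared Bures distance between $X^\dagger X$ and $\Sigma$.

**Rotfel'd [17].** If $\phi$ is convex with $\phi(0)=0$, and $X,Y\ge0$, then $\operatorname{tr}\phi(X+Y)\ge\operatorname{tr}\phi(X)+\operatorname{tr}\phi(Y)$.

**Lust-Piquard's Khintchine inequality [18].** For independent standard complex Gaussians $g_i$ and $2\le r<\infty$,
$$\Big\|\sum_ig_iX_i\Big\|_{L_r}\le C_r\Big(\Big\|\sum_i|i\rangle\otimes X_i\Big\|_r+\Big\|\sum_i\langle i|\otimes X_i\Big\|_r\Big),\tag{A6}$$
where $C_r$ depends only on $r$.

## Appendix B: The resilient phase

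Throughout this appendix, $t_k=2^{-k}$ and $\rho_i=\mathcal N(\psi_i)$.

### 1. Upper bound in Theorem 1

The idea is to compare the Gram matrix of the two outputs with that of two orthogonal outputs. We measure its fluctuations in the Bures norm, which was used for hashing in [6].

Let $X=[L_1\sqrt\tau,\ L_2\sqrt\tau]$ and $\Sigma=\tau\oplus\tau$, both with domain $\operatorname{supp}\tau\oplus\operatorname{supp}\tau$. If $Y=[Y_1,Y_2]$ satisfies $Y^\dagger Y=\Sigma$, then $Y_1$ and $Y_2$ have orthogonal ranges. Testing with the projector onto the range of $Y_1$ gives
$$1-\tfrac12\|\rho_1-\rho_2\|_1\le\|X-Y\|_2^2.\tag{B1}$$

Put $Q_k=\{T_k\le t_k\}$. Then $\mathcal R=\mathcal R_1+\mathcal R_2$, where
$$\mathcal R_1=\sum_k\operatorname{tr}[T_k(I-Q_k)],\qquad\mathcal R_2=\sum_ka_k^2,\qquad a_k=\|Q_kT_k\|_2/\sqrt{t_k}.$$
For $t_k/2<\mu_e\le t_k$, let $|u_e\rangle=\sqrt{\mu_e}\,Q_k|e\rangle$. Define $U=\sum_e|u_e\rangle\langle e|$ and $X'=[L_1U,L_2U]$. By (A1),
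$$\|\sqrt\tau-U\|_2^2=\mathcal R_1,\qquad\mathbb E\|X-X'\|_2^2=2\mathcal R_1 .$$
Let $\Xi=X'^\dagger X'-(U^\dagger U\oplus U^\dagger U)$.

For $a,w\ge0$ and $c>0$,
$$|a-c|\le2|w-c|+|a^2-w^2|/c .\tag{B2}$$
If $a+w\ge c$, this follows from $|a-w|\le|a^2-w^2|/c$. Otherwise $a,w<c$, and $c-a\le(c^2-a^2)/c\le2(c-w)+|a^2-w^2|/c$.

Fix an orthonormal basis. Apply (B2) with $a=\|X'|x\rangle\|$, $w=\|(U\oplus U)|x\rangle\|$ and $c=\|\sqrt\Sigma|x\rangle\|$. By the triangle inequality, the square root of the sum in (A5) is at most
$$\|X-X'\|_2+2\sqrt{2\mathcal R_1}+\chi,\qquad\chi^2=\sum_x\Xi_{xx}^2/\Sigma_{xx}.$$

To remove the dependence on the basis, let $Z=\sum_x(\Xi_{xx}/\Sigma_{xx})|x\rangle\langle x|$. Then $\chi^2=\operatorname{tr}Z\Xi=\operatorname{tr}\Sigma Z^2$. Cauchy–Schwarz in the eigenbasis of $\Sigma$ gives
$$\chi^2\le\bar\chi^2:=\sum_{i,j=1}^2\sum_{e,f}\frac{2\,|\langle u_e|(L_i^\dagger L_j-\delta_{ij}I)|u_f\rangle|^2}{\mu_e+\mu_f}.$$
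The marginals $(u_e)_B$ in band $k$ sum to $Q_kT_k$. Hence (A3) yields
$$\mathbb E\bar\chi^2\le16\sum_{k,l}\frac{\operatorname{tr}(Q_kT_kQ_lT_l)}{t_k+t_l}\le16\sum_{k,l}\frac{\sqrt{t_kt_l}}{t_k+t_l}a_ka_l\le86\,\mathcal R_2 .$$
The last step uses that the symmetric kernel has row sums at most $\frac12+2\sum_{m\ge1}2^{-m/2}<5.33$.

Combining (B1), (A5) and Minkowski's inequality,
$$\sqrt{1-D}\le\sqrt{18\mathcal R_1}+\sqrt{86\mathcal R_2}\le\sqrt{104\,\mathcal R}.\qquad∎$$

### 2. Lower bound in Theorem 1

For $t>0$ and $\rho=\mathcal N(\psi)$, define
$$F_t=\mathbb E\,\frac{\rho}{\rho+t},\qquad G_t=\Big(\frac\tau{\tau+t}\Big)_B .$$

**Lemma 2.** $F_t\ge G_t(I+G_t)^{-1}$.

*Proof.* Let $X=L\sqrt\tau$. Completing the square shows that, for every $Y$,
$$\frac\rho{\rho+t}=X(X^\dagger X+t)^{-1}X^\dagger\ge XY^\dagger+YX^\dagger-Y(X^\dagger X+t)Y^\dagger .$$
Take $Y=CX(\tau+t)^{-1}$ with $C=(I+G_t)^{-1}$, and put $W=\tau/(\tau+t)$. Then
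$$YX^\dagger=CLWL^\dagger,\qquad tYY^\dagger=CL(W-W^2)L^\dagger C .$$
Lemma 1 gives $\mathbb E(LWL^\dagger)^2\le G_t^2+(W^2)_B$. Therefore $F_t\ge2CG_t-C(G_t^2+G_t)C=CG_t$. ∎

Write $\rho_1=\sum_ia_i|x_i\rangle\langle x_i|$ and $\rho_2=\sum_jb_j|y_j\rangle\langle y_j|$ in complete eigenbases. Let $\Lambda$ be the optimal projective test. As in [11],
$$\begin{aligned}1-\tfrac12\|\rho_1-\rho_2\|_1&=\sum_{i,j}\Big(a_i|\langle x_i|I-\Lambda|y_j\rangle|^2+b_j|\langle x_i|\Lambda|y_j\rangle|^2\Big)\\&\ge\tfrac12\sum_{i,j}\min(a_i,b_j)|\langle x_i|y_j\rangle|^2 .\end{aligned}$$
The last sum equals $\int_0^\infty\operatorname{tr}[\{\rho_1>t\}\{\rho_2>t\}]\,dt$. With $J_t=\mathbb E\{\rho>t\}$, independence gives $1-D\ge\frac12\int_0^\infty\|J_t\|_2^2\,dt$.

Next, $F_t=\int_0^\infty J_{tu}(1+u)^{-2}du$ and $\int_0^\infty u^{-1/2}(1+u)^{-2}du=\pi/2$. Minkowski's inequality and Lemma 2 give
$$1-D\ge\frac2{\pi^2}\int_0^\infty\|F_t\|_2^2\,dt\ge\frac2{\pi^2}\int_0^\infty\operatorname{tr}f(G_t)\,dt,\qquad f(x)=\frac{x^2}{(1+x)^2}.\tag{B3}$$

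It remains to compare this integral with $\mathcal R$. The function $\phi_c(x)=x^2/(x+c)$ is convex in $x$, and $-\partial_c\phi_c(x)=f(x/c)$. Put $c_k=2t_k$ for $k\ge0$, $c_{-1}=\infty$, and $T_{\ge k}=\sum_{l\ge k}T_l$. We have $\phi_{c_k}(x)\ge\frac13x\min(1,x/t_k)$. Rotfel'd's inequality and summation by parts now give
$$\begin{aligned}\frac{\mathcal R}3\le\sum_k\operatorname{tr}\phi_{c_k}(T_k)&\le\sum_k\operatorname{tr}\big[\phi_{c_k}(T_{\ge k})-\phi_{c_k}(T_{\ge k+1})\big]\\&=\sum_k\int_{c_k}^{c_{k-1}}\operatorname{tr}f(T_{\ge k}/c)\,dc .\end{aligned}$$
For $c\ge2t_k$ we have $T_{\ge k}/c\le G_{c/2}$. Since $f$ is increasing, the right side is at most $2\int_0^\infty\operatorname{tr}f(G_t)\,dt$. With (B3), this gives $1-D\ge\mathcal R/(3\pi^2)\ge\mathcal R/30$. ∎

### 3. Proof of Theorem 2

Form the operators $T_k$ from $\tau^{\otimes n}$. The number $m$ of nonzero ones is polynomial in $n$. Define a random variable $g$ by assigning probability $x$ to the value $x/t_k$, for each positive eigenvalue $x$ of each $T_k$, counted with multiplicity. Then
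$$\mathcal R=\mathbb E\min(1,g),\qquad\mathbb Eg^s=\sum_k\operatorname{tr}M_k^{1+s},\qquad M_k=t_k^{-s/(1+s)}T_k .$$
For $s\ge0$, the definition of the bands gives
$$\sum_kM_k\le\big((\tau^{1/(1+s)})_B\big)^{\otimes n}\le2\sum_kM_k .$$
Rotfel'd's inequality and convexity therefore imply
$$\mathbb Eg^s\le e^{-nE_0(s)}\le2^{1+s}m^s\,\mathbb Eg^s.\tag{B4}$$
Since $\min(1,g)\le g^s$ for $s\in[0,1]$, Theorem 1 gives the finite-$n$ bound.

For the converse, $E_0$ is smooth with $E_0(0)=0$ and $E_0'(0)=-H>0$. So $E_{\rm res}>0$, attained at some $s\in(0,1]$. Let $\mathbb Q$ be the law of $g$ reweighted by $g^s$. For small $|h|$, (B4) gives
$$\tfrac1n\ln\mathbb E_{\mathbb Q}g^h\to E_0(s)-E_0(s+h).$$
By Chernoff's bound, $\frac1n\ln g\to-E_0'(s)$ in $\mathbb Q$-probability. Now
$$\mathcal R=\mathbb Eg^s\cdot\mathbb E_{\mathbb Q}\min(g^{-s},g^{1-s}).$$
If $E_0'(s)=0$, the last factor is $e^{-o(n)}$. Otherwise $s=1$ and $E_0'(1)>0$, and the last factor tends to one. In both cases $\mathcal R=e^{-nE_{\rm res}+o(n)}$, and Theorem 1 completes the proof. ∎

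## Appendix C: The collapsed phase

Replacing $\psi$ by $\bar\psi$ in $L$, and $\tau$ by $\tau^\Gamma$, leaves $L\tau L^\dagger$ unchanged. The conjugate ensemble is again a 2-design. Hence (A4) holds for either $Y\in\{\tau,\tau^\Gamma\}$, with $L$ built from the appropriate ensemble. We write $\alpha=1/(1-s)$ throughout.

### 1. Upper bound in Theorem 3

This is the interpolation argument of [2], applied to both choices of $Y$. For unit vectors $u,v$, (A1) gives $\mathbb E\|Lu\|\|Lv\|\le1$. Thus $\|\Delta(Z)\|_{L_1}\le2\|Z\|_1$ for all $Z$. Riesz–Thorin interpolation with the $L_2$ bound gives $\|\Delta(Z)\|_{L_\alpha}\le2\|Z\|_\alpha$ for $s\le1/2$. By Hölder's inequality,
$$D\le\mathbb E\big\|\sigma^{s/2}\Delta(\sigma^{-s/2}Y\sigma^{-s/2})\sigma^{s/2}\big\|_1\le2\|\sigma^{-s/2}Y\sigma^{-s/2}\|_\alpha .$$
Applying this to $Y^{\otimes n}$ and $\sigma^{\otimes n}$ yields $D_n\le2e^{-nE_{\rm col}}$. ∎

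### 2. Lower bound for all 2-designs

The following lemma is known for positive operators [12]. We also need it for $\tau^\Gamma$.

**Lemma 3.** *For $0<s<1$, the minimizer $\sigma$ in $K_Y(s)$ exists and is unique. Put $\hat Y=\sigma^{-s/2}Y\sigma^{-s/2}$ and $\omega=|\hat Y|^\alpha/\operatorname{tr}|\hat Y|^\alpha$. Then $K_Y$ is continuously differentiable, and*
$$\omega_B=\sigma,\qquad K_Y'(s)=S(\omega)-S(\sigma).$$

*Proof.* For invertible $a$ on $B$, let
$$f_s(a)=\ln\|aYa^\dagger\|_\alpha+\ln\|(aa^\dagger)^{-1}\|_{1/s}.$$
This is invariant under scaling and under left multiplication by unitaries. Each orbit contains exactly one matrix $\sigma^{-s/2}$, so $K_Y(s)=-\min f_s$.

Normalize $a>0$ by $\|a\|_\infty=1$. Since $Y_B=\tau_B>0$, the first term is bounded below, while the second is at least $2\ln\|a^{-1}\|_\infty$. The minimum is therefore attained in a compact set independent of $s$.

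For Hermitian $h$, both terms of $\theta\mapsto f_s(e^{\theta h}a)$ are convex by the three-lines theorem. If $h$ is not scalar, the second term is strictly convex, because it is real analytic and has different slopes at $\pm\infty$. By polar decomposition, any two orbits are joined by such a curve. This proves uniqueness.

At $a=\sigma^{-s/2}$, the derivative in $\theta$ is $2\operatorname{tr}[h(\omega_B-\sigma)]$. It vanishes for all $h$, so $\omega_B=\sigma$.

Uniqueness and compactness make the minimizer continuous in $s$, and the envelope theorem gives $K_Y'=-\partial_sf_s$. The stated formula follows from
$$\frac d{du}\ln\|X\|_{1/u}=S\big(|X|^{1/u}/\operatorname{tr}|X|^{1/u}\big).\tag{C1}$$
∎

The next lemma bounds the trace norm from below using second moments only.

**Lemma 4.** *For Hermitian $Z$ and $0\le J\le I$ on $RB$,*
$$\mathbb E\|\Delta(Z)\|_1\ge\tfrac12|\operatorname{tr}JZ|-2\|J_B\|_2\|Z\|_2 .$$

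*Proof.* Let $M=LJL^\dagger$. By (A2) and $\|Z_B\|_2\le\sqrt d\|Z\|_2$,
$$|\mathbb E\operatorname{tr}M\Delta(Z)|\ge\tfrac12|\operatorname{tr}JZ|-\|J_B\|_2\|Z\|_2 .$$
The nonzero spectrum of $M$ is that of $\sqrt JL^\dagger L\sqrt J$, which is at most $I+\sqrt J(L^\dagger L-I)\sqrt J$. Hence, by (A3),
$$\|(M-I)_+\|_{L_2}\le\|\sqrt J(L^\dagger L-I)\sqrt J\|_{L_2}\le\|J_B\|_2 .$$
By Cauchy–Schwarz, replacing $M$ with the contraction $\min(M,1)$ changes the expectation by at most $\|J_B\|_2\|Z\|_2$. ∎

**Reduction to a typical subspace.** Fix $s\in(0,1/2]$, and take $\sigma,\omega$ from Lemma 3. Set
$$A=(\hat Y/\|\hat Y\|_\alpha)^{\otimes n},\qquad\omega_n=\omega^{\otimes n},\qquad\sigma_n=\sigma^{\otimes n},$$
$$\lambda=e^{-nS(\sigma)},\qquad\mu=e^{-nS(\omega)},\qquad\kappa=e^{n^{2/3}} .$$
Thus $|A|=\omega_n^{1-s}$ and $\lambda/\mu=e^{nK_Y'(s)}$.

Let $P=\{\lambda/\kappa\le\sigma_n\le\kappa\lambda\}$ and $A'=PAP$. Chebyshev's inequality gives $\operatorname{tr}P\sigma_n\to1$. Using Hölder's inequality and $(\omega_n)_B=\sigma_n$,
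$$\|A-A'\|_\alpha\le2\|(I-P)\,\omega_n^{1/2}\omega_n^{1/2-s}\|_\alpha\le2\sqrt{\operatorname{tr}(I-P)\sigma_n}\to0.\tag{C2}$$
Also, $\Delta(A')=e^{nK_Y(s)}P\sigma_n^{-s/2}\Delta(Y^{\otimes n})\sigma_n^{-s/2}P$. So (A4) gives
$$2D_n\ge e^{-nK_Y(s)}(\lambda/\kappa)^s\,\mathbb E\|\Delta(A')\|_1.\tag{C3}$$

**Proof of Theorem 3(b).** Suppose first that $s<1/2$ and $K_Y'(s)<0$. For large $n$, there is a spectral projector $\Pi$ of $A$ with three properties:

- $A$ has constant sign on its range;
- $\mu/\kappa\le\omega_n\le\kappa\mu$ on its range;
- $\operatorname{tr}\Pi\omega_n\ge1/3$.

Put $\beta=(\kappa\mu)^{-s}$ and $J=\beta P\Pi\omega_n^sP$, so that $0\le J\le P\Pi P\le I$. Since $\|\omega_n^s\|_{1/s}=1$, Hölder's inequality and (C2) give $|\operatorname{tr}JA'|\ge\beta/4$ for large $n$. Since $\Pi\le(\kappa/\mu)\omega_n$, we also have
$$J_B\le(\kappa/\mu)P\sigma_n,\qquad\|J_B\|_2\le\kappa^{3/2}\sqrt\lambda/\mu .$$

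Choose $t$ with $t^{1-\alpha}=\beta/40$. Split $A'=A_1+A_2$, where $A_1=A'\{|A'|>t\}$. From $\|A'\|_\alpha\le1$,
$$\|A_1\|_1\le\beta/40,\qquad\|A_2\|_2\le t^{1-\alpha/2}=\mu^{1/2-s}e^{o(n)} .$$
Apply Lemma 4 to $A_2$ and use $\mathbb E\|\Delta(A_1)\|_1\le2\|A_1\|_1$. This gives
$$\mathbb E\|\Delta(A')\|_1\ge\frac\beta{16}-\beta\sqrt{\lambda/\mu}\;e^{o(n)}.$$
The second term is negligible because $K_Y'(s)<0$. By (C3),
$$\limsup_n-\tfrac1n\ln D_n\le K_Y(s)-sK_Y'(s)\le E_{\rm col}-sK_Y'(s).\tag{C4}$$

Now assume $K_Y'(1/2)<0$. Let $s_*\ge0$ be the smallest number such that $K_Y'<0$ on $(s_*,1/2]$. If $s_*>0$, then $K_Y'(s_*)=0$. If $s_*=0$, we use that $K_Y'$ is bounded, by Lemma 3. In both cases $sK_Y'(s)\to0$ as $s\downarrow s_*$, and (C4) proves the claim. ∎

### 3. Lower bound for Haar-random states

By part (b), it suffices to treat the case $K_\tau'(1/2)\ge0$ and $K_{\tau^\Gamma}'(1/2)\ge0$. We bound a moment slightly above the second and then apply Hölder's inequality. A similar strategy is used with Rosenthal inequalities in [3].

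Take $s=1/2$ and $Y=\tau$. Partial transposition preserves the 2-norm, so $\tau$ and $\tau^\Gamma$ have the same minimizer $\sigma$. Let $\omega'$ be the state that Lemma 3 assigns to $\tau^\Gamma$. Then $(A^\Gamma)^2=\omega'^{\otimes n}$, and our assumption reads
$$S(\omega)\ge S(\sigma),\qquad S(\omega')\ge S(\sigma).\tag{C5}$$

**Second moment.** Let $q$ be the single-site input dimension, so $d=q^n$. We have $\|\hat Y_B\|_2^2<q\|\hat Y\|_2^2$, since equality would force $\tau=I/q\otimes\tau_B$, a constant channel. By (A2),
$$\|\Delta(A)\|_{L_2}^2=\frac{d-\|A_B\|_2^2}{d+1}\to1 .$$
By (C2), also $\|\Delta(A')\|_{L_2}\to1$.

**Higher moment.** Fix $0<\epsilon\le1/4$ and let $1/r=1/2-\epsilon$. Put $A_0=A-I\otimes A_B/d$, so that $\Delta(A)=LA_0L^\dagger$.

Write $|\bar\psi\rangle=|g\rangle/\|g\|$ for a standard complex Gaussian vector $g$. The factor $\|g\|^2/d$ has mean one and is independent of $\psi$. Let $g'$ be an independent copy. The vectors $u,v=(g\pm g')/\sqrt2$ are again independent standard Gaussians. Since $\mathbb E\langle g'|A_0|g'\rangle=0$, Jensen's inequality gives
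$$\begin{aligned}\|\Delta(A)\|_{L_r}\le\|\langle g|A_0|g\rangle\|_{L_r}&\le\|\langle g|A_0|g\rangle-\langle g'|A_0|g'\rangle\|_{L_r}\\&\le2\|\langle u|A_0|v\rangle\|_{L_r}.\end{aligned}$$
Apply (A6) first in $u$ and then in $v$, as in [19]. The result is
$$\|\Delta(A)\|_{L_r}\le2C_r^2\Big(\|A_0\|_r+\|A_0^\Gamma\|_r+2\big\|((A_0^2)_B)^{1/2}\big\|_r\Big).$$

Averaging over unitaries on $R$ contracts every Schatten norm. Hence $\|A_0\|_r\le2\|\sqrt\omega\|_r^n$ and $\|A_0^\Gamma\|_r\le2\|\sqrt{\omega'}\|_r^n$. Also $(A_0^2)_B=\sigma_n-A_B^2/d\le\sigma_n$. A Taylor expansion using (C1) and (C5) gives
$$\|\Delta(A')\|_{L_r}\le\|\Delta(A)\|_{L_r}\le12C_r^2\,\lambda^{\epsilon}e^{cn\epsilon^2},$$
where $c$ depends only on $\mathcal N$.

**First moment.** Hölder's inequality gives $\|X\|_{L_1}\ge\|X\|_{L_2}(\|X\|_{L_2}/\|X\|_{L_r})^{1/(2\epsilon)}$. Thus, for large $n$ and some $c_\epsilon>0$,
$$\mathbb E\|\Delta(A')\|_1\ge c_\epsilon\lambda^{-1/2}e^{-cn\epsilon/2}.$$
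By (C3), $\limsup_n-\frac1n\ln D_n\le K_\tau(1/2)+c\epsilon/2\le E_{\rm col}+c\epsilon/2$. Letting $\epsilon\to0$ proves Theorem 3(a). ∎

### 4. Stabilizer states under strong depolarizing noise

Let $\eta=1-p$. A stabilizer state has output $2^{-n}\sum_W\pm\eta^{|W|}W$, summed over the Pauli strings $W$ that stabilize it up to sign, where $|W|$ is the weight. By the 2-design property, each nonidentity string occurs with probability $1/(2^n+1)$.

For $u\in[1/2,1]$, (A4), monotonicity of $\ell_p$ norms and Jensen's inequality give
$$D_n\le\mathbb E\Big(\sum_{W\ne I}\eta^{2|W|}\Big)^{1/2}\le\Big(\mathbb E\sum_{W\ne I}\eta^{|W|/u}\Big)^u\le\Big(\frac{1+3\eta^{1/u}}2\Big)^{nu}.$$
Suppose $0<\eta<z$. Then $p>p_{\rm u}$, and the rate of this bound at $u=1/2$ is $E_{\rm col}$. By (C1), its derivative there is $\ln2$ minus the entropy of $(1,\eta^2,\eta^2,\eta^2)/(1+3\eta^2)$, which is positive. A slightly larger $u$ therefore gives a rate above $E_{\rm col}$. ∎

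## Appendix D: The critical window

**Lemma 5.** *Suppose $\tau_B$ has $v$ distinct eigenvalues. For every state 2-design and every $\ell>0$,*
$$\Pr[\xi<-\ell]-ve^{-\ell}\le D\le\Pr[\xi<\ell]+2\sqrt{ve^{-\ell}}.$$

### 1. Upper bound

We split eigenvectors as in Li's analysis of hypothesis testing [20], and allow a non-positive remainder as in [6]. Define
$$|e_-\rangle=\{\tau_B\ge e^\ell\mu_e\}|e\rangle,\qquad|e_+\rangle=|e\rangle-|e_-\rangle,\qquad Y_\pm=\sum_e\mu_e|e_\pm\rangle\langle e_\pm| .$$
Then $\operatorname{tr}Y_+=\Pr[\xi<\ell]$. The pinching inequality gives
$$Y_-\le v\sum_bP_bY_-P_b=v\sum_bP_b\,\tau\{\tau\le e^{-\ell}\lambda_b\}P_b\le ve^{-\ell}\,I\otimes\tau_B.\tag{D1}$$
Let $Z=\tau-Y_+=\sum_e\mu_e(|e_+\rangle\langle e_-|+|e_-\rangle\langle e|)$. By the triangle inequality and (A1),
$$D\le\operatorname{tr}Y_++\mathbb E\|\Delta(Z)\|_1 .$$

Let $O=\operatorname{sgn}\Delta(Z)$ and $W=\mathbb E[L^\dagger OL]-I\otimes\mathbb EO$. Then $\operatorname{tr}WY=\mathbb E\operatorname{tr}O\Delta(Y)$ for every $Y$. Taking $Y=W\tau_B$ and using Cauchy–Schwarz with (A2),
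$$\operatorname{tr}(W^2\tau_B)=\mathbb E\operatorname{tr}[O\Delta(W)\tau_B]\le\big(\mathbb E\operatorname{tr}[\Delta(W)^2\tau_B]\big)^{1/2}\le\big(\operatorname{tr}(W^2\tau_B)\big)^{1/2}.$$
Hence $\operatorname{tr}(W^2\tau_B)\le1$. Together with (D1),
$$\mathbb E\|\Delta(Z)\|_1=\operatorname{tr}WZ\le2\sum_e\mu_e\big\|W|e_-\rangle\big\|\le2\sqrt{\operatorname{tr}W^2Y_-}\le2\sqrt{ve^{-\ell}} .\qquad∎$$

### 2. Lower bound

Let $X=L\sqrt\tau$. By (A4) and contractivity under pinching,
$$D\ge\sum_b\mathbb E\operatorname{tr}(P_bXX^\dagger P_b-\lambda_bP_b)_+=\sum_b\mathbb E\operatorname{tr}(X^\dagger P_bX-\lambda_b)_+ .$$
Test the $b$th term with $\Pi_b=\{\tau>e^\ell\lambda_b\}$. By (A1), $\mathbb EX^\dagger P_bX=\sqrt\tau P_b\sqrt\tau$. Also $\lambda_b\operatorname{tr}\Pi_b\le e^{-\ell}$. Therefore
$$D\ge\sum_b\operatorname{tr}(\tau\Pi_bP_b)-ve^{-\ell}=\Pr[\xi<-\ell]-ve^{-\ell}.\qquad∎$$

### 3. Proof of Theorem 4

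For $\mathcal N^{\otimes n}$, the variable $\xi$ is a sum of $n$ independent single-site copies, and $v\le(n+1)^{\dim B-1}$. Take $\ell=\dim B\,\ln(n+1)$. Both error terms in Lemma 5 are then at most $2/\sqrt n$.

By the Berry–Esseen theorem, $\Pr[\xi<\pm\ell]$ is within $m_3/(V^{3/2}\sqrt n)$ of $\Phi((\pm\ell-nH)/\sqrt{nV})$. Since $\Phi'\le1/\sqrt{2\pi}$, dropping $\pm\ell$ costs at most $\ell/\sqrt{2\pi nV}$. Adding the three errors proves the theorem. ∎
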